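\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathtools}
\DeclareMathOperator\prox{P}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\im{Im}
\DeclareMathOperator*{\argmin}{arg\,min}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}

\title{Acceleration of Douglas-Rachford and Davis-Yin Splitting without a Convex Envelope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Since 2014 it has been known that momentum accelerates Douglas-Rachford Splitting (DRS) and ADMM to the rate $O(1/K^2)$ when the step size is small and one of the two functions is quadratic. In this paper, we settle what happens when that function is only convex and $L$-smooth. We prove an inequality for the Davis-Yin envelope that takes the place of convexity. It shows that DRS with \emph{any} fixed step size $\gamma$ can be accelerated to the rate $O((L+1/\gamma)/K^2)$, and we show that this order is optimal. The upper bound extends to Davis-Yin Splitting.

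We also analyze the two original methods. The fast DRS of Patrinos, Stella, and Bemporad with relaxation $\alpha\le1$ keeps its rate when $\gamma L\le\alpha/4$, but it can diverge exponentially when $\gamma L\ge\alpha$. The latter case includes its recommended parameters. The fast ADMM of Goldstein et al.\ with a small penalty needs no quadratic term and only one strongly convex block.
\end{abstract}

\section{Introduction}

We consider the minimization of a sum $f+g+h$ of three convex functions, where $g$ and $h$ have Lipschitz gradients with constants $L_g$ and $L_h$, and $f$ may be nonsmooth. Section~\ref{sec:envelope} gives the precise formulation. Sparse logistic regression has this form, and so does the dual of any two-block linearly constrained convex problem with one strongly convex block.

Davis-Yin Splitting (DYS) \cite{DY} solves this problem with the proximal mappings of $f$ and $g$ and the gradient of $h$. It becomes Forward-Backward Splitting (FBS) when $g=0$ and Douglas-Rachford Splitting (DRS) \cite{LM} when $h=0$, and DRS on a dual problem is ADMM. The step size $\gamma$ is usually held fixed, so that work done for one proximal subproblem can be reused in the next.

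For FBS, Nesterov's momentum \cite{Nes83} improves the objective error after $K$ steps to $O(1/K^2)$ \cite{BT}. For DRS, the known rate without momentum is $o(1/K)$ \cite{DYrates}, and two accelerated versions appeared in 2014. Patrinos, Stella, and Bemporad \cite{PSB} wrote DRS as a scaled gradient method on an envelope function. If $g$ is \emph{quadratic} and $\gamma<1/L_g$, the envelope is convex and the scaling is constant, so Nesterov's theorem gives the rate $O(1/K^2)$. Goldstein, O'Donoghue, Setzer, and Baraniuk \cite{GOSB} proved this rate for a fast ADMM with a restricted penalty, assuming that both blocks are strongly convex and one is \emph{quadratic}. These papers leave two questions open. Do their methods work without the quadratic assumption? And can DRS with a given fixed step size be accelerated for a general smooth convex $g$?

To our knowledge, later work has not answered either question. The rate $O(1/K^2)$ is available if one changes the step size at every iteration under primal or dual strong convexity \cite{CP,DY}, or adds to ADMM a third subproblem, which amounts to an explicit gradient evaluation \cite{KCSB}. Anchoring \cite{Lieder,Kim} allows a fixed step size, but its $O(1/K^2)$ bound is for the squared residual and not for the objective. DYS with momentum was derived in \cite{FRV} by discretizing an accelerated flow. The accelerated rates for continuous-time DRS in \cite{OJ} again assume a quadratic term. Recently, \cite{ZGU} gave a sufficient condition for convexity of the envelope beyond the quadratic case, and \cite{CSR} accelerated a primal-dual method that treats the smooth term by its gradient.

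Our starting point is the envelope of Liu and Yin \cite{LY}. They showed that DYS is gradient descent on this envelope under a variable metric, and they used this to study saddle points of nonconvex problems. For acceleration there are two obstacles: the envelope of a convex problem can be nonconvex, and the metric moves. We show that the combined effect of the two is bounded by the squared residuals of DYS, however far apart the points are.

This paper makes three contributions. First, for every fixed $\gamma\in(0,4/L_h)$ we give a method that uses only the DYS operator and has the rate $O(1/K^2)$. For DRS, its error after $K$ evaluations is at most
\[
\frac{(4L_g+2/\gamma)R^2}{K^2}\qquad\text{for every }\gamma>0,
\]
where $R$ is the initial distance to the fixed points. No method that moves in the span of the residuals can improve this by more than a constant factor. Second, we show that the theorem of \cite{PSB} is false for general $g$: with the recommended parameters, the method can diverge exponentially in $\R^5$. We also locate its largest safe step size within a factor of four. Third, for small penalties, we remove from the theorem of \cite{GOSB} both the quadratic assumption and the strong convexity of the other block.

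Section~\ref{sec:pre} collects notation and standard facts. Section~\ref{sec:envelope} derives the envelope inequality. Section~\ref{sec:acc} proves the accelerated rates and the lower bound. Section~\ref{sec:div} constructs the divergent example, and Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}
\label{sec:pre}

The facts in this section are standard; see \cite{BC,Nes04,THG}. We write $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ for the Euclidean inner product and norm. A function is \emph{$L$-smooth} if its gradient is $L$-Lipschitz.

Let $\psi$ be proper, closed, and convex, and let $\gamma>0$. The proximal mapping is
\[
\prox_{\gamma\psi}(z)\coloneqq\argmin_u\Big\{\psi(u)+\frac1{2\gamma}\|u-z\|^2\Big\}.
\]
It is nonexpansive, and $u=\prox_{\gamma\psi}(z)$ if and only if $(z-u)/\gamma\in\partial\psi(u)$. The minimum value is the Moreau envelope of $\psi$ with parameter $\gamma$. It is convex and $\frac1\gamma$-smooth, with gradient $(z-\prox_{\gamma\psi}(z))/\gamma$.

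Let $\psi$ be convex and $L$-smooth, and set $D_\psi(x',x)\coloneqq\psi(x')-\psi(x)-\ip{\nabla\psi(x)}{x'-x}$. Then, for every vector $w$,
\begin{equation}
\label{smooth}
\ip{\nabla\psi(x')-\nabla\psi(x)}{w}-\frac L2\|w\|^2\le D_\psi(x',x)\le\frac L2\|x'-x\|^2.
\end{equation}
For $L>0$, the best $w$ gives the lower bound $\|\nabla\psi(x')-\nabla\psi(x)\|^2/(2L)$.

We also need convex interpolation. For a finite or infinite family of triples $(q_j,a_j,c_j)\in\R^n\times\R^n\times\R$, define the \emph{slacks}
\begin{equation}
\label{slack}
\Delta_{jk}\coloneqq c_j-c_k-\ip{a_k}{q_j-q_k}.
\end{equation}
If all slacks are nonnegative, then $\psi\coloneqq\sup_k\{c_k+\ip{a_k}{\cdot-q_k}\}$ is proper, closed, and convex, with $\psi(q_j)=c_j$ and $a_j\in\partial\psi(q_j)$. Its Moreau envelope with parameter $1/L$ is $L$-smooth and has gradient $a_j$ at $q_j+a_j/L$.

\section{An inequality for the Davis-Yin envelope}
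\label{sec:envelope}

In this section, we recall DYS and its envelope, and we prove the inequality behind our upper bounds.

\subsection{Review of Davis-Yin splitting and its envelope}

The problem is
\begin{equation}
\label{problem}
\mathop{\mathrm{minimize}}_{x\in\R^n}\ \varphi(x)\coloneqq f(x)+g(x)+h(x).
\end{equation}

\begin{assumption}
\label{a1}
\hfill
\begin{enumerate}
\item $f:\R^n\to\R\cup\{\infty\}$ is proper, closed, and convex.
\item $g,h:\R^n\to\R$ are convex, $g$ is $L_g$-smooth, and $h$ is $L_h$-smooth.
\item The set $X^*$ of minimizers of $\varphi$ is nonempty.
\end{enumerate}
\end{assumption}

We fix $\gamma>0$ and write
\[
\varphi^*\coloneqq\min\varphi,\qquad s\coloneqq g+h,\qquad \kappa\coloneqq\gamma L_g,\qquad \nu\coloneqq\gamma L_h.
\]
A DYS step with relaxation $\alpha$ maps $z$ to $z-\alpha\gamma G(z)$, where
\begin{align*}
x(z)&\coloneqq\prox_{\gamma g}(z),\\
p(z)&\coloneqq\prox_{\gamma f}\big(2x(z)-z-\gamma\nabla h(x(z))\big),\\
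G(z)&\coloneqq\big(x(z)-p(z)\big)/\gamma.
\end{align*}
We call $G$ the \emph{residual}. Dropping the argument $z$, the two optimality conditions read
\begin{equation}
\label{opt}
z=x+\gamma\nabla g(x),\qquad G-\nabla s(x)\in\partial f(p).
\end{equation}
It follows that the zero set of $G$ is $Z^*\coloneqq\{x^*+\gamma\nabla g(x^*):x^*\in X^*\}$.

After expanding the squares in its definition, the Davis-Yin envelope of \cite{LY} is
\begin{equation}
\label{envelope}
\varphi^\gamma(z)=\ell(x,p)+\frac\gamma2\|G\|^2,\qquad
\ell(x,p)\coloneqq f(p)+s(x)+\ip{\nabla s(x)}{p-x}.
\end{equation}
For $C^2$ functions $g,h$ and small $\gamma$, it is shown in \cite{LY} that $G(z)$ is the gradient of $\varphi^\gamma$ under a metric built from their Hessians at $x(z)$.

The envelope need not be convex, however small $\gamma$ is. For example, take $n=1$, $f=h=0$, and $g(x)=(x+1)^2+\max\{x,0\}^2$. The derivative of $\varphi^\gamma$ is $g'(x)\frac{1-\gamma g''(x)}{1+\gamma g''(x)}$ with $x=x(z)$, and it jumps downward as $x$ crosses $0$.

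\subsection{Derivation of the inequality}

We start with a lemma on $\ell$, in which $x$ and $p$ need not come from a DYS step.

\begin{lemma}
\label{lem:ell}
Under Assumption \ref{a1}, suppose that $d-\nabla s(x)\in\partial f(p)$. Then, for all $x',p'\in\R^n$,
\[
\ell(x',p')\ge\ell(x,p)+\ip{d}{p'-p}+\ip{\nabla s(x')-\nabla s(x)}{p'-x'}+D_s(x',x).
\]
\end{lemma}

\begin{proof}
In the definition of $\ell(x',p')$, substitute $f(p')\ge f(p)+\ip{d-\nabla s(x)}{p'-p}$ and $s(x')=s(x)+\ip{\nabla s(x)}{x'-x}+D_s(x',x)$. The terms containing $\nabla s(x)$ add up to $\ip{\nabla s(x)}{p-x}-\ip{\nabla s(x)}{p'-x'}$, which gives the claim.
\end{proof}

The next theorem says that $G$ is an approximate subgradient of $\varphi^\gamma$ in the fixed Euclidean metric.

\begin{theorem}
\label{thm:ineq}
Under Assumption \ref{a1}, let $\gamma>0$ and $z,z'\in\R^n$, and write $G=G(z)$ and $G'=G(z')$. Then
\begin{equation}
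\label{key}
\varphi^\gamma(z')\ge\varphi^\gamma(z)+\ip{G}{z'-z}
+\frac\gamma2\Big(\|G'-G\|^2-\kappa\|G'+G\|^2-\nu\|G'\|^2\Big).
\end{equation}
\end{theorem}

\begin{proof}
Let $x,p$ and $x',p'$ belong to $z$ and $z'$. Put $\delta_g=\nabla g(x')-\nabla g(x)$ and $\delta_h=\nabla h(x')-\nabla h(x)$. By \eqref{opt},
\[
p'-x'=-\gamma G',\qquad p'-p=z'-z-\gamma\delta_g-\gamma(G'-G).
\]
Hence Lemma \ref{lem:ell} with $d=G$ gives
\begin{align*}
\ell(x',p')-\ell(x,p)\ge{}&\ip{G}{z'-z}-\gamma\ip{G}{G'-G}\\
&+\big[D_g(x',x)-\gamma\ip{\delta_g}{G'+G}\big]+\big[D_h(x',x)-\gamma\ip{\delta_h}{G'}\big].
\end{align*}
By \eqref{smooth}, the two brackets are at least $-\frac{\gamma\kappa}2\|G'+G\|^2$ and $-\frac{\gamma\nu}2\|G'\|^2$. Adding $\frac\gamma2(\|G'\|^2-\|G\|^2)$ to both sides yields \eqref{key}.
\end{proof}

We will use Theorem \ref{thm:ineq} through the shifted envelope
\[
\Psi(z)\coloneqq\varphi^\gamma(z)-\frac\gamma2(1-\kappa-\nu)\|G(z)\|^2-\varphi^*.
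\]
It equals $\ell(x,p)+\frac{L_g+L_h}2\|p-x\|^2-\varphi^*$. So it vanishes on $Z^*$, and \eqref{smooth} gives the lower bound of \cite{LY},
\begin{equation}
\label{sandwich}
\Psi(z)\ge\varphi\big(p(z)\big)-\varphi^*\ge0.
\end{equation}
When \eqref{key} is written in terms of $\Psi$, the multiples of $\|G'\|^2$ cancel:
\begin{equation}
\label{keyPsi}
\Psi(z')\ge\Psi(z)+\ip{G}{z'-z}+\frac\gamma2(2-2\kappa-\nu)\|G\|^2-\gamma(1+\kappa)\ip{G}{G'}.
\end{equation}

\section{Acceleration with a fixed step size}
\label{sec:acc}

In this section, we first accelerate DYS for every $\gamma$ with $\nu<4$. We then prove a matching lower bound for DRS, and finally treat fast ADMM.

\subsection{Accelerated Davis-Yin splitting}

Nesterov's argument needs a positive coefficient of $\|G\|^2$ in \eqref{keyPsi}, which fails for large $\gamma$. A fixed number of anchored steps makes up the deficit. Let $\nu<4$ and $\bar\gamma\coloneqq\gamma(1-\nu/4)$. For $c\in\R^n$ and an integer $m\ge0$, define $H_m(c)\coloneqq u_m$, where
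\[
u_0=c,\qquad u_{j+1}=\frac1{j+2}\,c+\frac{j+1}{j+2}\big(u_j-2\bar\gamma G(u_j)\big).
\]
The following lemma combines two known facts, the cocoercivity of $G$ \cite{DY,AT} and the potential of Halpern's iteration \cite{Lieder,Diak}. We include the short proof.

\begin{lemma}
\label{lem:halpern}
Under Assumption \ref{a1}, if $\nu<4$ and $z=H_m(c)$, then $\ip{G(z)}{c-z}\ge m\bar\gamma\|G(z)\|^2$.
\end{lemma}

\begin{proof}
Take two arbitrary points and use the notation of the proof of Theorem \ref{thm:ineq}. Monotonicity of $\partial f$ gives $\ip{G'-G}{p'-p}\ge\ip{\delta_g+\delta_h}{p'-p}$. On the left, insert the formula for $p'-p$ from that proof. On the right, insert $p'-p=x'-x-\gamma(G'-G)$. This gives
\begin{align*}
\ip{G'-G}{z'-z}&\ge\gamma\|G'-G\|^2+\ip{\delta_g+\delta_h}{x'-x}-\gamma\ip{\delta_h}{G'-G}\\
&\ge\bar\gamma\|G'-G\|^2.
\end{align*}
The last step uses $\ip{\delta_g}{x'-x}\ge0$ and $\ip{\delta_h}{x'-x}\ge2\ip{\delta_h}{w}-L_h\|w\|^2$, a consequence of \eqref{smooth}, with $w=\frac\gamma2(G'-G)$.

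Now put $G_j=G(u_j)$ and $w_j=c-u_j$. The recursion can be written in two ways:
\[
u_{j+1}-u_j=\frac{w_{j+1}}{j+1}-2\bar\gamma G_j=\frac{w_j-2\bar\gamma(j+1)G_j}{j+2}.
\]
In $\ip{G_{j+1}-G_j}{u_{j+1}-u_j}\ge\bar\gamma\|G_{j+1}-G_j\|^2$, pair $G_{j+1}$ with the first form and $G_j$ with the second. We obtain
\[
\frac{\ip{G_{j+1}}{w_{j+1}}-(j+1)\bar\gamma\|G_{j+1}\|^2}{j+1}\ge\frac{\ip{G_j}{w_j}-j\bar\gamma\|G_j\|^2}{j+2}.
\]
Since $w_0=0$, the claim follows by induction.
\end{proof}

The momentum is described by a sequence $(t_k)$.

\begin{assumption}
\label{a2}
$t_0=1$, and for $k\ge1$ we have $t_k\ge\frac{k+1}2$ and $t_k^2-t_k\le t_{k-1}^2$.
\end{assumption}

This implies $0\le t_k-1\le t_{k-1}$. It holds for the choice $t_k=\max\{1,\frac{k+1}2\}$ of \cite{PSB} and for the choice $t_k^2-t_k=t_{k-1}^2$ of \cite{BT,GOSB}. Given $y^0=v^0\in\R^n$, an integer $m\ge0$, and $\alpha,\eta>0$, our method is
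\begin{equation}
\label{method}
\begin{aligned}
c^k&=\Big(1-\frac1{t_k}\Big)y^k+\frac1{t_k}v^k,\qquad& z^k&=H_m(c^k),\\
y^{k+1}&=z^k-\alpha\gamma G(z^k),& v^{k+1}&=v^k-\eta\gamma t_kG(z^k).
\end{aligned}
\end{equation}
One iteration evaluates $G$ exactly $m+1$ times, always with the same $\gamma$. The outer loop has the form of the accelerated proximal point methods in \cite{Guler,MS,BTB}. When $m=0$ and $\eta=\alpha$, we have $v^{k+1}=t_ky^{k+1}-(t_k-1)y^k$, and \eqref{method} simplifies to
\begin{equation}
\label{plain}
z^0=y^0,\qquad y^{k+1}=z^k-\alpha\gamma G(z^k),\qquad z^{k+1}=y^{k+1}+\beta_k(y^{k+1}-y^k),
\end{equation}
with $\beta_k=(t_k-1)/t_{k+1}$. For $h=0$, this is the fast DRS of \cite{PSB}.

\begin{theorem}
\label{thm:rate}
Under Assumptions \ref{a1} and \ref{a2}, suppose that $\nu<4$ and
\begin{equation}
\label{condition}
\eta+2|1+\kappa-\alpha|\le2-2\kappa-\nu+m\Big(2-\frac\nu2\Big).
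\end{equation}
Let $R=\dist(y^0,Z^*)$. Then the iterates of \eqref{method} have the following properties.
\begin{enumerate}
\item For all $k\ge0$,
\[
\varphi\big(p(z^k)\big)-\varphi^*\le\frac{R^2}{2\eta\gamma t_k^2},\qquad \|G(z^k)\|\le\frac{2R}{\eta\gamma t_k}.
\]
\item If $m=0$, then $z^k$ converges to a point of $Z^*$, and $p(z^k)$ converges to a minimizer of $\varphi$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of 1]
Fix $z^*\in Z^*$, and write $G^k=G(z^k)$, $\Psi_k=\Psi(z^k)$, and $\chi=1+\kappa-\alpha$. Apply \eqref{keyPsi} at $z=z^k$ twice: for $z'=z^{k-1}$ with weight $t_k(t_k-1)$, and for $z'=z^*$ with weight $t_k$. For $k=0$ the first weight is zero, and all terms with index $-1$ are omitted. The sum is
\begin{align*}
t_k(t_k-1)\Psi_{k-1}-t_k^2\Psi_k\ge{}&t_k\ip{G^k}{(t_k-1)z^{k-1}+z^*-t_kz^k}\\
&+\frac\gamma2(2-2\kappa-\nu)t_k^2\|G^k\|^2\\
&-\gamma(1+\kappa)t_k(t_k-1)\ip{G^k}{G^{k-1}}.
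\end{align*}
From \eqref{method} we have
\[
(t_k-1)z^{k-1}+z^*-t_kz^k=(z^*-v^k)+\alpha\gamma(t_k-1)G^{k-1}+t_k(c^k-z^k)
\]
and
\[
t_k\ip{G^k}{z^*-v^k}=\frac{\|v^{k+1}-z^*\|^2-\|v^k-z^*\|^2}{2\eta\gamma}-\frac{\eta\gamma}2t_k^2\|G^k\|^2.
\]
Substitute these, bound $\ip{G^k}{c^k-z^k}$ by Lemma \ref{lem:halpern}, and use \eqref{condition}. Since $\Psi_{k-1}\ge0$ and $t_k(t_k-1)\le t_{k-1}^2$, we arrive at
\begin{align*}
t_{k-1}^2\Psi_{k-1}-t_k^2\Psi_k\ge{}&\frac{\|v^{k+1}-z^*\|^2-\|v^k-z^*\|^2}{2\eta\gamma}\\
&+\gamma|\chi|t_k^2\|G^k\|^2-\gamma\chi t_k(t_k-1)\ip{G^k}{G^{k-1}}.
\end{align*}
Because $t_k-1\le t_{k-1}$, the second line is at least $\frac{\gamma|\chi|}2\big(t_k^2\|G^k\|^2-t_{k-1}^2\|G^{k-1}\|^2\big)$. Therefore the sequence given by $E_0(z^*)\coloneqq\|v^0-z^*\|^2/(2\eta\gamma)$ and
\[
E_{k+1}(z^*)\coloneqq t_k^2\Big(\Psi_k+\frac{\gamma|\chi|}2\|G^k\|^2\Big)+\frac{\|v^{k+1}-z^*\|^2}{2\eta\gamma}
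\]
is nonincreasing. Take $z^*$ nearest to $y^0$. The first bound follows from \eqref{sandwich}. The second follows from $\|v^k-z^*\|\le R$ for all $k$ and $\eta\gamma t_kG^k=v^k-v^{k+1}$.
\end{proof}

\begin{proof}[Proof of 2]
We follow the argument found for Nesterov's method in \cite{JR,BFN}. For $m=0$,
\begin{equation}
\label{average}
y^{k+1}=\Big(1-\frac1{t_k}\Big)y^k+\frac1{t_k}\Big(v^k+\frac\alpha\eta(v^{k+1}-v^k)\Big).
\end{equation}
Since $(v^k)$ is bounded, so is $(y^k)$. Since $G^k\to0$ and $G$ is continuous, $(y^k)$ and $(z^k)$ have the same cluster points, and these lie in $Z^*$. Let $z_1,z_2$ be two of them. The difference $E_k(z_1)-E_k(z_2)$ converges, so $\ip{v^k}{z_1-z_2}$ converges. As $t_k\le k+1$, we have $\sum_k1/t_k=\infty$, and \eqref{average} shows that $\ip{y^k}{z_1-z_2}$ converges to the same limit. Thus $\ip{z_1}{z_1-z_2}=\ip{z_2}{z_1-z_2}$, that is, $z_1=z_2$. Finally, $p$ is continuous and maps $Z^*$ into $X^*$.
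\end{proof}

We can now state the main upper bound, together with the two most useful cases of $m=0$.

\begin{corollary}
\label{cor:main}
Let Assumptions \ref{a1} and \ref{a2} hold, and let $R=\dist(y^0,Z^*)$.
\begin{enumerate}
\item Let $\gamma L_h<4$. Choose $m+1=\max\{1,\lceil\frac{8\kappa+2\nu}{4-\nu}\rceil\}$, $\alpha=1+\kappa$, and $\eta=(m+1)(1-\nu/4)$. After $K=(k+1)(m+1)$ evaluations of $G$,
\[
\varphi\big(p(z^k)\big)-\varphi^*\le\frac{4L_g+L_h/2+2/\gamma}{(1-\gamma L_h/4)^2}\cdot\frac{R^2}{K^2}.
\]
\item Let $\gamma(2L_g+L_h)<2$. With $m=0$, $\alpha=1+\kappa$, and $\eta=2-2\kappa-\nu$,
\[
\varphi\big(p(z^k)\big)-\varphi^*\le\frac{2R^2}{\gamma(2-2\kappa-\nu)(k+1)^2}.
\]
\item Let $\alpha>0$ and $\gamma(4L_g+L_h)\le\alpha\le(4-\gamma L_h)/3$. Then iteration \eqref{plain} satisfies
\[
\varphi\big(p(z^k)\big)-\varphi^*\le\frac{2R^2}{\alpha\gamma(k+1)^2}.
\]
\end{enumerate}
\end{corollary}

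\begin{proof}
In part 1, the right-hand side of \eqref{condition} equals $2\eta-(2\kappa+\nu/2)$, and the choice of $m$ gives $\eta\ge2\kappa+\nu/2$. So \eqref{condition} holds, and the error is at most
\[
\frac{2R^2}{\eta\gamma(k+1)^2}=\frac{2(m+1)R^2}{\gamma(1-\nu/4)K^2}.
\]
It remains to use $m+1\le(1+2\kappa+\nu/4)/(1-\nu/4)$. In part 2, \eqref{condition} holds with equality. In part 3, we have $m=0$ and $\eta=\alpha$, and \eqref{condition} is equivalent to the two stated bounds on $\alpha$.
\end{proof}

Part 2 reduces to FISTA \cite{BT} when $g=0$ and $\gamma=1/L_h$. When $h=0$, it covers the whole range $\gamma<1/L_g$ of \cite{PSB} at the same cost per iteration. The bound proved there for quadratic $g$ has leading term $\frac{2(1+\kappa)R^2}{\gamma(1-\kappa)k^2}$, which is larger than ours by the factor $2(1+\kappa)$.

\subsection{A matching lower bound}

For DRS, part 1 of Corollary \ref{cor:main} has the best possible dependence on $K$, $L_g$, and $\gamma$. We check this with the classical chain constructions of \cite{Nes04,WS}. Note that the query points of \eqref{method} with $y^0=0$ satisfy the span condition below.

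\begin{theorem}
\label{thm:lower}
For all $\gamma,L_g>0$ and $K\ge1$, there is a problem satisfying Assumption \ref{a1}, with $h=0$ and $R\coloneqq\dist(0,Z^*)>0$, that has the following property. If $z^0=0$ and each $z^k$ lies in the span of $G(z^0),\dots,G(z^{k-1})$, then
\[
\varphi\big(p(z^{K-1})\big)-\varphi^*\ge\frac1{96}\cdot\frac{(4L_g+2/\gamma)R^2}{K^2}.
\]
\end{theorem}

\begin{proof}
Let $\mathcal E_j$ be the span of the first $j$ unit vectors, and let $\mathbf 1$ be the vector of ones. We give two problems, each with $\varphi^*=0$ and $Z^*=\{\mathbf 1\}$.

First, let $n=2K$ and $g(x)=\frac{L_g}4\sum_{i=1}^K(x_{2i-1}-x_{2i})^2$. Let $f$ be the indicator function of
\[
\{x:\ x_1=1,\ x_{2i}=x_{2i+1}\text{ for }1\le i<K\}.
\]
Both proximal mappings act on separate pairs of coordinates. By induction, $p(z^k)$ and $G(z^k)$ lie in $\mathcal E_{2k+1}$ for $k<K$. So $p(z^{K-1})$ is feasible with last coordinate zero, and the $K$ differences in $g$ add up to $1$ there. Its error is at least $L_g/(4K)=L_gR^2/(8K^2)$.

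Second, let $n=K$ and $g=0$. Let $Q$ be the Hessian of
\[
\psi(z)=\frac1{16\gamma}\Big((1-z_1)^2+\sum_{i=1}^{K-1}(z_i-z_{i+1})^2\Big),
\]
so that $0\prec Q\preceq\frac1{2\gamma}I$. Let $f(x)=\frac12\ip{x-\mathbf 1}{Q(I-\gamma Q)^{-1}(x-\mathbf 1)}$. Its Moreau envelope with parameter $\gamma$ is $\psi$. Hence $G=\nabla\psi$ and $f(p(z))=\psi(z)-\frac\gamma2\|\nabla\psi(z)\|^2\ge\frac12\psi(z)$. By induction $z^k\in\mathcal E_k$, so the error is at least $1/(32\gamma K)=R^2/(32\gamma K^2)$.

Since $4L_g+2/\gamma\le96\max\{L_g/8,1/(32\gamma)\}$, one of the two problems proves the claim.
\end{proof}

\subsection{Fast ADMM}

Consider minimizing $F_1(u)+F_2(w)$ subject to $Au+Bw=b$, with augmented Lagrangian
\[
\mathcal L(u,w,\lambda)=F_1(u)+F_2(w)+\ip{\lambda}{b-Au-Bw}+\frac\gamma2\|b-Au-Bw\|^2.
\]
Its dual is \eqref{problem} with $f(\lambda)=F_1^*(A^T\lambda)-\ip b\lambda$, $g(\lambda)=F_2^*(B^T\lambda)$, and $h=0$, where the star denotes the convex conjugate.

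\begin{assumption}
\label{a3}
\hfill
\begin{enumerate}
\item $F_1$ and $F_2$ are proper, closed, and convex, and $F_2$ is $\sigma$-strongly convex with $\sigma>0$.
\item $\mathcal L(\cdot,w,\lambda)$, with the constant $F_2(w)$ dropped, always has a minimizer, and the dual problem has a solution.
\end{enumerate}
\end{assumption}

Assumption \ref{a1} then holds with $L_g=\|B\|^2/\sigma$. One evaluation of $G$ amounts to solving each ADMM subproblem once. So Corollary \ref{cor:main} gives the dual rate $O(1/K^2)$ for every fixed penalty $\gamma$.

The method of \cite{GOSB} is a different iteration. It starts from $\hat w^0=w^0$ and $\hat\lambda^0=\lambda^0$, and with $\beta_k=(t_k-1)/t_{k+1}$ it sets
\begin{equation}
\label{fadmm}
\begin{aligned}
u^{k+1}&\in\argmin_u\mathcal L(u,\hat w^k,\hat\lambda^k),\qquad
w^{k+1}=\argmin_w\mathcal L(u^{k+1},w,\hat\lambda^k),\\
\lambda^{k+1}&=\hat\lambda^k+\gamma(b-Au^{k+1}-Bw^{k+1}),\\
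(\hat w^{k+1},\hat\lambda^{k+1})&=(w^{k+1},\lambda^{k+1})+\beta_k(w^{k+1}-w^k,\lambda^{k+1}-\lambda^k).
\end{aligned}
\end{equation}
Here too the constant $F_2(\hat w^k)$ is dropped in the first step. Lemma \ref{lem:ell} applies to this method as well. We measure the error at the intermediate multiplier $p^k\coloneqq\hat\lambda^k+\gamma(b-Au^{k+1}-B\hat w^k)$.

\begin{theorem}
\label{thm:admm}
Under Assumptions \ref{a2} and \ref{a3}, let $13\gamma\|B\|^2\le\sigma$. Let $\lambda^*$ be a dual solution, and put $C=\|\lambda^0-\lambda^*\|^2+11\gamma^2\|Bw^0-\nabla g(\lambda^*)\|^2$. Then \eqref{fadmm} satisfies
\[
\varphi(p^k)-\varphi^*\le\frac{C}{2\gamma t_k^2},\qquad \|Au^{k+1}+Bw^{k+1}-b\|\le\frac{2\sqrt C}{\gamma t_k}.
\]
If $F_1$ is also strongly convex, then $\varphi(\lambda^k)-\varphi^*=O(1/k^2)$.
\end{theorem}

\begin{proof}
By enlarging $L_g$, we may assume $\kappa=1/13$. The optimality conditions of the subproblems give $Au^{k+1}-b\in\partial f(p^k)$ and $Bw^{k+1}=\nabla g(\lambda^{k+1})$. Define
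\[
e^k=\gamma(Au^{k+1}+Bw^{k+1}-b),\qquad a^k=\gamma\big(Bw^k-\nabla g(\lambda^*)\big),
\]
and define $\hat a^k$ in the same way from $\hat w^k$. Then $\lambda^{k+1}=\hat\lambda^k-e^k$ and $r^k\coloneqq p^k-\lambda^{k+1}=a^{k+1}-\hat a^k$. Put
\[
\Lambda_k=\gamma\big(\ell(\lambda^{k+1},p^k)-\varphi^*\big),\qquad \Theta_k=\Lambda_k+\frac\kappa2\|r^k\|^2.
\]
By \eqref{smooth}, $\Theta_k\ge\gamma(\varphi(p^k)-\varphi^*)\ge0$. Apply Lemma \ref{lem:ell} and \eqref{smooth} at $(x,p)=(\lambda^{k+1},p^k)$, with $(x',p')$ equal to $(\lambda^k,p^{k-1})$ for $k\ge1$, and to $(\lambda^*,\lambda^*)$:
\begin{align}
\Lambda_{k-1}&\ge\Lambda_k+\ip{e^k}{p^{k-1}-p^k}+\ip{a^k-a^{k+1}}{r^{k-1}}+\tfrac1{2\kappa}\|a^{k+1}-a^k\|^2,\label{admm1}\\
0&\ge\Lambda_k+\ip{e^k}{\lambda^*-p^k}+\tfrac1{2\kappa}\|a^{k+1}\|^2.\label{admm2}
\end{align}

Let $V^k=t_k\hat\lambda^k-(t_k-1)\lambda^k-\lambda^*$ and $W^k=t_k\hat a^k-(t_k-1)a^k$. Write $t=t_k$, $U=tr^k$, and $S=(t-1)r^{k-1}$, and set all quantities with index $-1$ to zero. The extrapolation step gives
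\begin{align*}
V^{k+1}&=t\lambda^{k+1}-(t-1)\lambda^k-\lambda^*=V^k-te^k,\\
W^{k+1}&=ta^{k+1}-(t-1)a^k=W^k+U.
\end{align*}
Add \eqref{admm1} and \eqref{admm2} with weights $t(t-1)$ and $t$. Using
\[
t(t-1)\|a^{k+1}-a^k\|^2+t\|a^{k+1}\|^2=\|W^{k+1}\|^2+(t-1)\|a^k\|^2,
\]
we get
\begin{align*}
t(t-1)\Lambda_{k-1}-t^2\Lambda_k\ge{}&\ip{te^k}{S-U-V^{k+1}}+\ip{a^k-W^{k+1}}{S}\\
&+\tfrac1{2\kappa}\big(\|W^{k+1}\|^2+(t-1)\|a^k\|^2\big).
\end{align*}
Completing squares gives
\begin{align*}
2\ip{te^k}{S-U-V^{k+1}}&\ge\|V^{k+1}\|^2-\|V^k\|^2-\|U-S\|^2,\\
2\ip{a^k}{S}+\tfrac{t-1}\kappa\|a^k\|^2&\ge-\kappa t(t-1)\|r^{k-1}\|^2,\\
\|U-S\|^2+2\ip{W^{k+1}}{S}&=\|U\|^2+\|W^k+S\|^2-\|W^k\|^2.
\end{align*}
Together with $t(t-1)\le t_{k-1}^2$ and $\Theta_{k-1}\ge0$, these yield
\begin{align*}
2t_{k-1}^2\Theta_{k-1}-2t_k^2\Theta_k\ge{}&\|V^{k+1}\|^2-\|V^k\|^2+13\|W^{k+1}\|^2\\
&-(1+\kappa)\|U\|^2-\|W^k+S\|^2+\|W^k\|^2.
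\end{align*}
Here $(1+\kappa)\|U\|^2\le\frac52(\|W^{k+1}\|^2+\|W^k\|^2)$. Also, $S$ is $W^k-W^{k-1}$ times a number in $[0,1]$, so
\[
\|W^k+S\|^2\le(2\|W^k\|+\|W^{k-1}\|)^2\le6\|W^k\|^2+3\|W^{k-1}\|^2.
\]
It follows that
\[
2t_{k-1}^2\Theta_{k-1}+\|V^k\|^2+\tfrac{21}2\|W^k\|^2+3\|W^{k-1}\|^2
\]
is nonincreasing in $k$. At $k=0$ it is at most $C$. This proves both bounds, and it also gives $\|r^k\|=O(1/k)$.

If $F_1$ is strongly convex, then $\varphi$ is $L$-smooth for some $L$. By \eqref{smooth}, $\varphi(\lambda^{k+1})-\varphi^*\le2(\varphi(p^k)-\varphi^*)+L\|r^k\|^2$, which proves the last claim.
\end{proof}

\section{Divergence of fast Douglas-Rachford splitting}
\label{sec:div}

In this section, $h=0$ and $\alpha\in(0,1]$. By Corollary \ref{cor:main}, iteration \eqref{plain} is accelerated when $\gamma L_g\le\alpha/4$. We show that it can diverge when $\gamma L_g\ge\alpha$.

We prescribe an expanding spiral of iterates and then interpolate $f$ and $g$. The use of rotating orbits for this purpose comes from the work of Goujaud, Taylor, and Dieuleveut on the heavy-ball method \cite{GTD}. Our spiral rotates in two planes at different speeds. The fast rotation supplies the instability, and the slow one makes the data convex.

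Replacing $(f,g)$ by $(\gamma f,\gamma g)$, we may take $\gamma=1$. Given $\kappa>0$ and vectors $z,G,a$, define
\begin{equation}
\label{data}
x=z-a,\qquad q=x-a/\kappa,\qquad p=x-G,\qquad \xi=G-a.
\end{equation}
If $\nabla g(x)=a$ and $\xi\in\partial f(p)$, then \eqref{opt} shows that $x(z)=x$, $p(z)=p$, and $G(z)=G$.

Two lemmas prepare the main result, Theorem \ref{thm:div}. The first is elementary.

\begin{lemma}
\label{lem:scalar}
Let $\theta\in(0,\pi/3]$ satisfy $2-2\cos\theta=\alpha$, and let $F(l)=\frac{1-\cos l\theta}{1-\cos\theta}$. There exist $\kappa\in(0,\alpha)$ and $\varepsilon,b_1,b_2,b_3>0$ such that, with $\delta=1-\varepsilon^2-(\varepsilon^2+(1-\varepsilon)\alpha)/\kappa$, the numbers
\begin{align*}
S_g(l)&\coloneqq(1+\varepsilon)\big(1-F(l-1)\big)+\delta F(l)+b_1l(l-2)-b_3l,\\
S_f(l)&\coloneqq\varepsilon\big(F(l-1)-1\big)+\varepsilon^2F(l)+b_2l(l-2)+b_3l
\end{align*}
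are positive for every integer $l\ne0$.
\end{lemma}

\begin{proof}
The function $F$ is even, nonnegative, and bounded, with
\[
F(0)=0,\quad F(1)=1,\quad F(2)=4-\alpha\ge3,\quad F(3)=(3-\alpha)^2\ge4.
\]
For $l\ge2$ we have $F(l)=|\sum_{j=0}^{l-1}e^{\ii j\theta}|^2<l^2$. Hence
\[
b_0\coloneqq\sup_{|l|\ge2}\frac{F(l)-1}{l^2-1}\in(0,1).
\]
Set $b_1=(1+b_0)/2$, $b_2=2\varepsilon/5$, and $b_3=29\varepsilon/20$. At $\kappa=\alpha$ we have $\delta=\varepsilon-\varepsilon^2(1+1/\alpha)$. So we can choose $\varepsilon$ small, and then $\kappa<\alpha$ close to $\alpha$, such that
\[
\delta>0.98\,\varepsilon,\qquad b_1+b_3<1,\qquad (1+\varepsilon)b_0+b_3<b_1.
\]
Then $S_g(1)\ge1-b_1-b_3>0$ and $S_g(2)=\delta F(2)-2b_3>(2.94-2.9)\varepsilon>0$. For $l\notin\{0,1,2\}$, we have $(l-1)^2-1=l(l-2)\ge|l|$, and so
\[
S_g(l)\ge\big(b_1-(1+\varepsilon)b_0\big)l(l-2)-b_3|l|>0.
\]
Next,
\[
S_f(l)/\varepsilon\ge F(l-1)-1+(8l^2+13l)/20.
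\]
For $l\ge1$ and for $l\le-3$, this is positive because $8l^2+13l>20$. For $l=-1$ and $l=-2$, it equals $F(2)-\frac54>0$ and $F(3)-\frac7{10}>0$, respectively.
\end{proof}

The second lemma constructs the spiral for the limiting momentum $\beta_k=1$.

\begin{lemma}
\label{lem:spiral}
There exist $\kappa\in(0,\alpha)$, $\rho>1$, an orthogonal map $\Omega$ of $\R^4$, and $y,a\in\R^4$ with the following property. Put $M=\rho\Omega$, $z=2y-M^{-1}y$, and $G=(z-My)/\alpha$, and define $q,p,\xi$ by \eqref{data}. Then $\ip aq>0$, $\ip\xi p>0$, and, for all $l\in\mathbb Z$,
\[
\Gamma_g(l)\coloneqq\ip{a}{q-\Omega^{-l}q}\ge0,\qquad \Gamma_f(l)\coloneqq\ip{\xi}{p-\Omega^{-l}p}\ge0.
\]
\end{lemma}

\begin{proof}
Take the constants of Lemma \ref{lem:scalar}. Identify $\R^4$ with $\mathbb C^2$, and let $\Omega$ be diagonal. Consider one coordinate, on which $M$ is multiplication by $\mu=\rho e^{\ii\omega}\ne1$. We may prescribe $G$ in place of $y$, because the definitions are equivalent to
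\begin{equation}
\label{transfer}
y=-\frac{\alpha\mu}{(\mu-1)^2}G,\qquad z=-\frac{\alpha(2\mu-1)}{(\mu-1)^2}G.
\end{equation}
For $\rho=1$, the second formula reads $z=\frac{\alpha(2-e^{-\ii\omega})}{2-2\cos\omega}G$. The coordinate contributes
\begin{equation}
\label{contribution}
\re\big[(1-e^{-\ii l\omega})\bar aq\big]=\re(\bar aq)(1-\cos l\omega)-\im(\bar aq)\sin l\omega
\end{equation}
to $\Gamma_g(l)$. Its contribution to $\Gamma_f(l)$ is the same with $\bar\xi p$ in place of $\bar aq$. We first take $\rho=1$.

In the first coordinate, take the angle $\theta$, and let $G=1$ and $a=1-\varepsilon-e^{-\ii\theta}$. Then $z=2-e^{-\ii\theta}$, $x=1+\varepsilon$, $p=\varepsilon$, $\xi=\varepsilon+e^{-\ii\theta}$, and $|a|^2=\varepsilon^2+(1-\varepsilon)\alpha$. Therefore
\[
\bar aq=\delta-(1+\varepsilon)e^{\ii\theta},\qquad \bar\xi p=\varepsilon^2+\varepsilon e^{\ii\theta}.
\]
We have $\re(1-e^{-\ii l\theta})=\frac\alpha2F(l)$ and $\re[(1-e^{-\ii l\theta})e^{\ii\theta}]=\frac\alpha2(F(l-1)-1)$. So this coordinate contributes $\frac\alpha2$ times the first two terms of $S_g(l)$ and of $S_f(l)$.

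In the second coordinate, take the angle $\omega=2\pi/N$ for a large integer $N$, and let
\[
G=\sqrt{b_1+b_2},\qquad a=\frac{b_1-\ii\omega b_3/2}{G},\qquad\text{so that}\qquad \xi=\frac{b_2+\ii\omega b_3/2}{G}.
\]
As $N\to\infty$, each of $z,q,p$ equals $\alpha G(1+\ii\omega)/\omega^2+O(1)$. Hence
\begin{equation}
\label{slow}
\begin{aligned}
\bar aq&=\frac{\alpha b_1}{\omega^2}+\ii\,\frac{\alpha(b_1+b_3/2)}{\omega}+O(1),\\
\bar\xi p&=\frac{\alpha b_2}{\omega^2}+\ii\,\frac{\alpha(b_2-b_3/2)}{\omega}+O(1).
\end{aligned}
\end{equation}
By \eqref{contribution}, for fixed $l$ the two contributions tend to $\frac\alpha2(b_1l(l-2)-b_3l)$ and $\frac\alpha2(b_2l(l-2)+b_3l)$.

Now replace the first angle by the multiple of $2\pi/N$ nearest to $\theta$, keeping $G$ and $a$ unchanged. Then $\Gamma_g$ and $\Gamma_f$ are $N$-periodic. As $N\to\infty$, they converge pointwise to $\frac\alpha2S_g$ and $\frac\alpha2S_f$. For $|l|\le N/2$ we have $1-\cos l\omega\ge2l^2\omega^2/\pi^2$ and $|\sin l\omega|\le|l|\omega$, while the contribution of the first coordinate stays bounded. So \eqref{contribution} and \eqref{slow} give constants $C_1,C_2>0$, independent of large $N$, with
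\[
\min\{\Gamma_g(l),\Gamma_f(l)\}\ge C_1l^2-C_2(|l|+1),\qquad |l|\le N/2.
\]
The right-hand side is positive outside a fixed finite set of $l$. On that set we use pointwise convergence and Lemma \ref{lem:scalar}. Thus we can fix $N$ such that $\Gamma_g(l)$ and $\Gamma_f(l)$ are positive whenever $N\nmid l$. They vanish when $N\mid l$.

Finally, keep $\Omega$, $G$, and $a$ fixed and increase $\rho$. By \eqref{transfer}, all data are continuous in $\rho$. By periodicity there are only finitely many strict inequalities, so they persist for some $\rho>1$. Neither angle is a multiple of $2\pi$, so the averages of $\Gamma_g$ and $\Gamma_f$ over a period are $\ip aq$ and $\ip\xi p$. These are therefore positive.
\end{proof}

It remains to allow a varying momentum and to start the method at $k=0$.

\begin{theorem}
\label{thm:div}
For every $\alpha\in(0,1]$, there exist $\kappa_0\in(0,\alpha)$ and $\rho>1$ with the following property. Let $\gamma L_g\ge\kappa_0$, and let $\beta_k\ge0$ be any sequence with $\beta_k\to1$. Then there exist a problem on $\R^5$ satisfying Assumption \ref{a1} with $h=0$, a starting point, and $C>0$ such that iteration \eqref{plain} has $\|z^k\|\to\infty$ and
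\[
\varphi\big(p(z^k)\big)-\varphi^*\ge C\rho^{2k}\qquad\text{for all }k\ge0.
\]
\end{theorem}

\begin{proof}
Take the objects of Lemma \ref{lem:spiral}, and let $\kappa_0=\kappa$. It suffices to construct an example with $\gamma=1$ and a $\kappa$-smooth $g$.

\emph{Step 1: the first four coordinates.} For $k\ge0$, set $y^k=M^ky$ and $a^k=M^ka$. Define
\[
z^0=y^0,\qquad z^{k+1}=y^{k+1}+\beta_k(y^{k+1}-y^k),\qquad G^k=(z^k-y^{k+1})/\alpha,
\]
and obtain $x^k,q^k,p^k,\xi^k$ from $z^k,G^k,a^k$ by \eqref{data}. Since $\beta_k\to1$, we have $z^k=M^kz+o(\rho^k)$, and likewise for $G^k,q^k,p^k,\xi^k$. Consider the two families of triples
\[
\big(q^k,\,a^k,\,\tfrac12\rho^{2k}\ip aq\big)_{k\ge0},\qquad \big(p^k,\,\xi^k,\,\tfrac12\rho^{2k}\ip\xi p\big)_{k\ge0},
\]
and add to each the triple $(0,0,0)$ with index $*$.

Suppose for a moment that $q^k$ were exactly $M^kq$. The slacks \eqref{slack} of the first family would then be
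\[
\Delta_{jk}=\tfrac12(\rho^j-\rho^k)^2\ip aq+\rho^{j+k}\Gamma_g(k-j),\qquad \Delta_{k*}=\Delta_{*k}=\tfrac12\rho^{2k}\ip aq.
\]
For two distinct indices, let $r$ be the largest integer among them. By Lemma \ref{lem:spiral}, these values are at least $\frac12(1-1/\rho)^2\rho^{2r}\ip aq$. The true slacks differ from them by $o(\rho^{2r})$, uniformly in the other index, because $\max_{j\le r}\|q^j-M^jq\|=o(\rho^r)$. The same argument applies to the second family. Hence there is $k_0$ such that a slack can be negative only if both indices lie in $\{*,0,\dots,k_0\}$.

\emph{Step 2: the fifth coordinate.} Run \eqref{plain} on $\R$ from $\tilde z^0=1$, with both functions equal to $\frac\tau2(\cdot)^2$, where $0<\tau<\kappa$. Its data satisfy \eqref{data} and are
\[
\tilde q^k=\frac{1-\tau/\kappa}{1+\tau}\tilde z^k,\quad
\tilde a^k=\frac{\tau}{1-\tau/\kappa}\tilde q^k,\quad
\tilde p^k=\frac{1-\tau}{(1+\tau)^2}\tilde z^k,\quad
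\tilde\xi^k=\tau\tilde p^k,
\]
with $\tilde G^k=\frac{2\tau}{(1+\tau)^2}\tilde z^k$. Form the triples $(\tilde q^k,\tilde a^k,\frac12\tilde a^k\tilde q^k)$ and $(\tilde p^k,\tilde\xi^k,\frac12\tilde\xi^k\tilde p^k)$, including the index $*$ with $\tilde z^*=0$. In each family, the slacks are a fixed positive multiple of $(\tilde z^j-\tilde z^k)^2$.

For fixed $k$, we have $\tilde z^k\to1$ as $\tau\to0$. Fix $\tau$ so that $\tilde z^k>0$ for $k\le k_0$. Since $\beta_k\ge0$, induction gives $\tilde y^{k+1}<\tilde y^k$ for $k\le k_0$. As $\tilde y^{k+1}$ is a fixed positive multiple of $\tilde z^k$, we obtain $\tilde z^0>\dots>\tilde z^{k_0}>0$. So the slacks are positive for distinct indices in $\{*,0,\dots,k_0\}$.

Multiplying $\tilde z^0$ by $T$ multiplies all these slacks by $T^2$. Append the scaled sequences to those of Step 1 as a fifth coordinate, and add the third entries of the triples. Slacks add under this operation. For large $T$, all slacks of both families in $\R^5$ are therefore nonnegative. We keep the symbols of Step 1 for the extended vectors.

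\emph{Step 3: interpolation.} As in Section \ref{sec:pre}, let $f$ interpolate the second family, let $\psi$ interpolate the first, and let $g$ be the Moreau envelope of $\psi$ with parameter $1/\kappa$. Then $g$ is convex and $\kappa$-smooth, $\nabla g(x^k)=a^k$, and $\xi^k\in\partial f(p^k)$. Hence $G(z^k)=G^k$ and $p(z^k)=p^k$, so $(y^k,z^k)$ is exactly the sequence generated by \eqref{plain}.

Because of the index $*$, both $f$ and $g$ are nonnegative and vanish at $0$. Thus $\varphi^*=0$ is attained, and
\[
\varphi(p^k)\ge f(p^k)\ge\tfrac12\rho^{2k}\ip\xi p.
\]
Finally, \eqref{transfer} shows that $z\ne0$, so $\|z^k\|\to\infty$.
\end{proof}

The method of \cite{PSB} uses $\gamma<1/L_g$, $\alpha=\frac{1-\gamma L_g}{1+\gamma L_g}$, and $\beta_k=\max\{0,\frac{k-1}{k+2}\}$. The step size recommended there is $\gamma=(\sqrt2-1)/L_g$, which maximizes $\alpha\gamma$.

\begin{corollary}
\label{cor:psb}
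Consider fast DRS with these choices of $\alpha$ and $\beta_k$.
\begin{enumerate}
\item If $\gamma L_g\le(\sqrt{41}-5)/8$, it has the rate $O(1/k^2)$ on every problem satisfying Assumption \ref{a1} with $h=0$.
\item If $\sqrt2-1\le\gamma L_g<1$, it diverges exponentially on some such problem.
\end{enumerate}
\end{corollary}

\begin{proof}
The two conditions are equivalent to $4\gamma L_g\le\alpha$ and $0<\alpha\le\gamma L_g$. Apply part 3 of Corollary \ref{cor:main} and Theorem \ref{thm:div}.
\end{proof}

Theorem \ref{thm:div} also covers $\alpha=1$ and $\gamma=1/L_g$, the direct analogue of FISTA.

\section{Conclusion}
\label{sec:conclusion}

We have shown that the residual of DYS is an approximate subgradient of the Davis-Yin envelope, with an error quadratic in the residuals. As a result, DRS and ADMM can be accelerated at any fixed step size, and DYS at any $\gamma<4/L_h$, with no quadratic assumption. For DRS, the optimal order among span methods is $(L_g+1/\gamma)R^2/K^2$. The original fast DRS and fast ADMM remain accelerated for small step sizes, while fast DRS can diverge at its recommended parameters.

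Some finer questions remain open. For iteration \eqref{plain}, we have not located the exact threshold of $\gamma L_g$ between $\alpha/4$ and $\alpha$. We do not claim that the constant $13$ in Theorem \ref{thm:admm} is sharp, and convergence of the iterates of \eqref{method} is proved only for $m=0$. Our parameters also use upper bounds on $L_g$ and $L_h$, and it would be useful to choose them adaptively.

\end{document}
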